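\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\cM{\mathscr{M}}
\newcommand\cS{\mathscr{S}}
\newcommand\cH{\mathscr{H}}
\newcommand\cD{\mathscr{D}}
\newcommand\fa{\mathfrak{a}}
\newcommand\BR{\mathbb{R}}
\newcommand\ON{\overline{N}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\om{\omega}
\newcommand\vr{\varrho}
\newcommand\Scal{\operatorname{Scal}}
\newcommand\One{\mathbf{1}}

\begin{document}

\title[Maximal operators at the critical exponent]
{The Hardy--Littlewood maximal operator at the critical exponent\\ on deformations of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
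Let $(X,g_1)$ be a symmetric space of the noncompact type and of arbitrary rank, and let $g$ be a Riemannian metric with $g_1\le g\le\om^2g_1$. We prove that if $1<\om<2$, then the centred Hardy--Littlewood maximal operator of $(X,g)$ is bounded on $L^p$ for all $p\ge\om$, the critical exponent included. When $\om=2$, it is bounded on $L^2$ for every such $g$ if and only if $X$ has rank one.

As an application we obtain the strong type $(b/a,b/a)$ for every complete metric conformal to $g_1$ with scalar curvature between $-m(m-1)b^2$ and $-m(m-1)a^2$, where $m=\dim X\geq 3$ and $a<b<2a$. For finite $p$, the operator is bounded on $L^p$ on all model manifolds with this pinching if and only if $b\le 2a$ and $p\ge b/a$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how the centred Hardy--Littlewood (HL) maximal operator behaves at its critical exponent when the metric of a noncompact symmetric space is deformed.

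\smallskip
Let $(M,g)$ be a complete Riemannian manifold with distance $d$, measure $\mu$ and open balls $B_r(x)$. The centred HL maximal function of $f$ is
$$
\cM f(x):=\sup_{r>0}\frac1{\mu(B_r(x))}\int_{B_r(x)}|f|\wrt\mu .
$$
We write $\cM_0$ and $\cM_\infty$ when the supremum is restricted to $r\le1$ and to $r>1$. On the manifolds considered below $\cM_0$ is of weak type $(1,1)$, so that only $\cM_\infty$ is at issue.

Throughout, $(X,g_1)$ is a Riemannian symmetric space of the noncompact type. Given $\om>1$, we call a Riemannian metric $g$ on $X$ an \emph{$\om$-deformation} if
$$
g_1\le g\le\om^2g_1 .
$$
We do not require $g$ to be conformal to $g_1$, and we assume nothing about its curvature.

J.-O.~Str\"omberg \cite{Str} proved that $\cM$ is of weak type $(1,1)$ on $(X,g_1)$. He also observed that on a simply connected complete surface with curvature between $-b^2$ and $-a^2$, where $b<2a$, the operator is bounded on $L^p$ for $p>b/a$, and he indicated a deformation of the hyperbolic plane on which it is unbounded for $p<b/a$.

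Our starting point is the following pair of results of S.~Meda, S.~Pigola, A.G.~Setti and G.~Veronelli \cite[Theorems~3.1 and~4.1]{MPSV}:
\begin{enumerate}
\item[(i)] if $X$ has rank one, $\om<2$ and $g$ is a conformal $\om$-deformation, then $\cM$ is bounded on $L^p$ for $p>\om$ and is of restricted weak type $(\om,\om)$;
\item[(ii)] the same holds, with $\om=b/a$, on each model manifold of dimension $m\ge3$ such that $a<b<2a$ and
\begin{equation}\label{f: pinch}
-m(m-1)\,b^2\le\Scal_g\le-m(m-1)\,a^2 .
\end{equation}
\end{enumerate}
They also worked out Str\"omberg's example in detail, and showed that on it no finite $p$ is allowed when $b>2a$.

N.~Chalmoukis, Meda and F.~Santagati \cite{CMS} then treated Gromov hyperbolic spaces with pinched exponential volume growth. Their theorem upgrades the endpoint in (i) and (ii) to weak type $(\om,\om)$. It applies neither to higher rank nor to $\om=2$. In higher rank the open range $p>\om$ follows, for $\om<2$, from the Kunze--Stein phenomenon, by Str\"omberg's argument. For $\om=2$ and rank one, a theorem of A.D.~Ionescu \cite{I} gives the restricted weak type $(2,2)$; see \cite{LMSV} for the analogue on trees.

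In all these arguments the volume of a ball is replaced by the least value it can take. The resulting operator is unbounded on $L^\om$ already in rank one, as one sees by testing it on a unit ball. We show that $\cM$ itself behaves better:
\begin{enumerate}
\item[(i)] if $1<\om<2$, then for every $\om$-deformation of a symmetric space of \emph{any rank}, $\cM$ is of \emph{strong type} $(\om,\om)$ (Theorem~\ref{t: main});
\item[(ii)] if $X$ has rank one, then the same is true for $\om=2$ (Theorem~\ref{t: two});
\item[(iii)] on every $X$ the exponent $\om$ cannot be lowered, and no finite $p$ works for all $\om$-deformations if $\om>2$. If the rank is at least two, then (ii) fails, even in its weak type form (Theorem~\ref{t: counter}).
\end{enumerate}

These results apply to scalar curvature without any rotational symmetry. We prove that a complete metric conformal to $g_1$ which satisfies \eqref{f: pinch} is, after rescaling $g_1$, a $(b/a)$-deformation (Proposition~\ref{p: factor}). In \cite[Proposition~3.3]{MPSV} this conclusion requires a lower bound either for the conformal factor or for the Ricci curvature of $g$. For model manifolds we obtain a complete answer: if $a<b$ and $1\le p<\infty$, then \emph{$\cM$ is bounded on $L^p$ on every $m$-dimensional model satisfying \eqref{f: pinch} if and only if $b\le2a$ and $p\ge b/a$} (Theorems~\ref{t: scalar} and~\ref{t: scalar counter}).

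We leave one case undecided, that of rank at least two with $\om=2$ and $2<p<\infty$. Under \eqref{f: pinch} with $b=2a$, in rank at least two, we do not decide $p=2$ either.

The reason for the strong type estimate is as follows. A point $y$ contributes as much as possible to $\cM f(x)$ only if $g$ is close to $g_1$ along some path from $y$ to $x$, and close to $\om^2g_1$ on most of a large ball centred at $x$. The second condition prevents the first from holding at most points beyond $x$. This yields a Carleson type estimate, which allows us to sum over all radii. The horospherical weights that we use go back to C.~Herz \cite{Hz} and Str\"omberg, and the iterated maximal function in Lemma~\ref{l: S} follows \cite{I}.

Section~\ref{s: Notation} collects notation and some volume estimates. Sections~\ref{s: Lip} and~\ref{s: two} deal with $\om<2$ and $\om=2$, respectively. Section~\ref{s: scalar} contains the application to scalar curvature, and Section~\ref{s: counter} the counterexamples.

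The letters $c$ and $C$ stand for positive constants which may change from line to line, and $A\asymp B$ means $cA\le B\le CA$. In Sections~\ref{s: Notation}--\ref{s: two} they depend only on $X$ and on the exponents involved, and not on the particular deformation.

\section{Notation and preliminary results}\label{s: Notation}

We refer to \cite{He} for the standard facts recalled here. Write $X=G/K$, with origin $o$ and Iwasawa decomposition $G=KAN$. The Lie algebra $\fa$ of $A$ carries the inner product induced by $g_1$, and $l:=\dim\fa$ is the rank of $X$. Denote by $\rho$ the half sum of the positive roots, counted with multiplicity, and set
$$
\vr:=|\rho|,\qquad h:=2\vr,\qquad\kappa:=(l-1)/2 .
$$
Let $H_0$ be the unit vector such that $\rho(H)=\vr\,\langle H,H_0\rangle$. The distance, the balls and the measure of $g_1$ are denoted by $d_1$, $B^1_r(x)$ and $|\cdot|$ or $\mathrm{d}x$. It is well known (see \cite{Str}) that
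$$
|B_r^1(x)|\asymp V(r):=(1+r)^\kappa\,\e^{hr}\qquad\forall r\ge1/2 .
$$

Each $x$ in $X$ is uniquely of the form $n\exp H\cdot o$, with $n$ in the opposite group $\ON$ and $H$ in $\fa$. We write $x=(n,H)$. In these coordinates $\mathrm{d}x=\e^{2\rho(H)}\wrt n\wrt H$. The map $x\mapsto H$ is $1$-Lipschitz, and it is an isometry on each flat $\{n\}\times\fa$. The \emph{depth} $t(x):=\langle H,H_0\rangle$ is a Busemann function, with $|\nabla t|=1$ and $\Delta t=h$. For real $s$ we set
$$
x_s:=(n,H+sH_0).
$$
The curves $s\mapsto x_s$ are unit speed geodesics of $g_1$, and the flow $x\mapsto x_s$ multiplies volumes by $\e^{hs}$. The group $\ON A$ acts simply transitively on $X$ by isometries which commute with the flow and change $t$ by constants.

Let $\cH:G\to\fa$ be the Iwasawa projection, and for $x=(n,H)$ set $Z(x):=\cH(n\exp H)=\cH(n)+H$. Then
\begin{equation}\label{f: Z}
|Z(x)|\le d_1(o,x).
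\end{equation}
By a theorem of Harish-Chandra \cite[Chapter~IV, \S6]{He}, the measure
\begin{equation}\label{f: nu}
\mathrm{d}\nu_p(n):=\e^{-2\rho(\cH(n))/p}\wrt n
\end{equation}
on $\ON$ is finite when $1\le p<2$. We denote by $p'$ the index conjugate to $p$, and by $q$ the number of indivisible positive roots. Note that $q\ge l$.

\begin{lemma}\label{l: weights}
For $x$ in $X$, $r\ge1$ and $p>1$ set
$$
\Phi_p(r):=\int_{B_r^1(x)}\e^{-h(t(y)-t(x))/p}\wrt y ,
$$
which does not depend on $x$. The following hold:
\begin{enumerate}
\item[(i)] if $1<p<2$, then $\Phi_p(r)=\Phi_{p'}(r)\le C\,V(r/p)$;
\item[(ii)] $\Phi_2(r)\asymp r^{\kappa+q}\,\e^{\vr r}$, and the set $\{t(y)\le t(x)\}$ contributes half of this integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=o$ and identify $X$ with $\ON A$. Inversion preserves $d_1(o,\cdot)$, changes the sign of $t$, and transforms $\mathrm{d}y$ into $\e^{-ht(y)}\wrt y$. This gives $\Phi_p=\Phi_{p'}$ and the last assertion in (ii). By \eqref{f: Z},
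$$
\Phi_{p'}(r)=\iint_{B^1_r(o)}\e^{2\rho(H)/p}\wrt n\wrt H
\le\nu_p(\ON)\int_{|Z|\le r}\e^{2\rho(Z)/p}\wrt Z\le C\,V(r/p).
$$
Finally, $\Phi_2(r)$ is the integral over $B_r^1(o)$ of the spherical function $\varphi_0$. J.-Ph.~Anker \cite{An} proved that $\varphi_0(\exp H)\asymp\e^{-\rho(H)}\prod_\alpha(1+\alpha(H))$ on the positive chamber, the product being over the indivisible positive roots. Since $H_0$ is regular, integration in polar coordinates gives (ii).
\end{proof}

If $g$ is an $\om$-deformation, then its distance satisfies $d_1\le d\le\om d_1$, and its measure is comparable to $\mathrm{d}x$. We may therefore compute all averages and norms with respect to $\mathrm{d}x$. The symbol $B_r(x)$ always denotes a ball of $g$.

\begin{lemma}\label{l: balls}
Suppose that $g$ is an $\om$-deformation, with $\om\le2$. For all $x$ in $X$ and $R\ge1$ the following hold:
\begin{enumerate}
\item[(i)] $|B_R(x)|\ge c\,V(R/\om)$ and $|B_{R+1}(x)|\le C\,|B_R(x)|$;
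\item[(ii)] $|B_{R+\om s}(x)|\ge\e^{hs}\,|B_R(x)|$ for every $s\ge0$;
\item[(iii)] if $1\le r\le R$, then $\displaystyle|B_r(x)|\le C\,r^{2\kappa}\,\e^{hr/\om}\,\frac{|B_R(x)|}{V(R/\om)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first estimate holds because $B_R(x)\supseteq B^1_{R/\om}(x)$. For the second, take a maximal $1/2$-separated subset of $B_{R-1/2}(x)$. The balls of radius $1/4$ centred at its points are disjoint and lie in $B_R(x)$, and those of radius $3$ cover $B_{R+1}(x)$.

The flow $y\mapsto y_s$ maps $B_R(x)$ into $B_{R+\om s}(x)$, which proves (ii).

If $R\le4r$, then (iii) follows from (ii). Otherwise $s:=(R-r)/\om$ is at least $1$ and comparable to $R$. In the ball of radius $\sqrt s$ of $H_0^\perp$ choose at least $c\,s^\kappa r^{-2\kappa}$ points $Y_j$ at mutual distances at least $2r$. The vector $(s-1)H_0+Y_j$ has length at most $s$. Adding it to the coordinate $H$ maps $B_r(x)$ onto a subset of $B_R(x)$ of measure $\e^{h(s-1)}|B_r(x)|$. These subsets are disjoint, because any two values of $H$ on $B_r(x)$ are at distance less than $2r$. Hence $|B_R(x)|\ge c\,R^\kappa r^{-2\kappa}\e^{hs}|B_r(x)|$, which is (iii).
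\end{proof}

Let $A_Rf(x)$ be the average of $|f|$ over $B_R(x)$. By Lemma~\ref{l: balls}~(i), $\cM_\infty f\le C\sup_RA_Rf$, where $R$ runs over the positive integers. Moreover $\cM_0$ is dominated by a multiple of the local maximal operator of $g_1$.

\section{Bi-Lipschitz case}\label{s: Lip}

\begin{theorem}\label{t: main}
Suppose that $X$ has arbitrary rank, that $1<\om<2$, and that $g$ is an $\om$-deformation. Then
\begin{equation}\label{f: sum}
\sum_{R=1}^\infty\|A_Rf\|_\om^\om\le C\,\|f\|_\om^\om .
\end{equation}
Consequently $\cM$ is bounded on $L^p(\mu)$ for every $p$ in $[\om,\infty]$.
\end{theorem}

Geodesics of $g$ need not stay at bounded distance from those of $g_1$ when $l\geq 2$. The following lemma is a substitute for this property.

\begin{lemma}\label{l: CAT}
Suppose that $\alpha,\beta,\delta>0$ and $d_1(o,x')\ge\alpha+\beta$. Then the set of all $w$ such that $d_1(o,w)\le\alpha+\delta$ and $d_1(w,x')\le\beta+\delta$ has $d_1$-diameter at most $2\,(4\delta\min(\alpha,\beta)+\delta^2)^{1/2}$.
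\end{lemma}

\begin{proof}
Let $z$ divide the segment from $o$ to $x'$ in the ratio $\alpha:\beta$. Since $g_1$ has nonpositive curvature,
$$
d_1(w,z)^2\le\frac{\beta(\alpha+\delta)^2+\alpha(\beta+\delta)^2}{\alpha+\beta}-\alpha\beta=\frac{4\alpha\beta\delta}{\alpha+\beta}+\delta^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
The last assertion follows from \eqref{f: sum} by interpolation with the trivial bound on $L^\infty$. We prove \eqref{f: sum}.

\smallskip
\emph{Step I: reduction to a Carleson type estimate.} Apply H\"older's inequality with the weight $\e^{-h(t(y)-t(x))/\om}$. By Lemmas~\ref{l: weights}~(i) and~\ref{l: balls}~(i), its integral over $B_R(x)$ is at most $C\,V(R/\om)\le C\,|B_R(x)|$. Therefore
$$
A_Rf(x)^\om\le\frac C{|B_R(x)|}\int_{B_R(x)}|f(y)|^\om\,\e^{-h(t(x)-t(y))/\om'}\wrt y .
$$
By Lemma~\ref{l: balls}~(i)--(ii), the sum of $|B_R(x)|^{-1}$ over the integers $R>d(x,y)$ is at most $C\,|B_{d(x,y)+1}(x)|^{-1}$. Thus it suffices to bound
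$$
\int_X\frac{\e^{-h(t(x)-t(y))/\om'}}{|B_{d(x,y)+1}(x)|}\wrt x
$$
uniformly in $y$. The class of $\om$-deformations is invariant under $\ON A$, so we may take $y=o$. Set
$$
R(x):=d(o,x)+1,\qquad\Psi(x):=\frac{\e^{-ht(x)/\om'}}{|B_{R(x)}(x)|}.
$$
We must show that $\int_X\Psi\wrt x\le C$.

Write $Z(x)=r(x)H_0+Y(x)$, with $Y(x)\perp H_0$, and define $\sigma$ and $\eta$ by
$$
|B_{R(x)}(x)|=c_0\,\e^{\sigma(x)}\,V(R(x)/\om),\qquad\eta(x):=R(x)-r(x).
$$
Here $c_0$ is a constant so small that $\sigma\ge1$; see Lemma~\ref{l: balls}~(i). By \eqref{f: Z}, $\eta\ge1$ as well. In the coordinates $(n,Z)$,
\begin{equation}\label{f: Psi}
\Psi(x)\wrt x\le C\,\e^{-\sigma(x)-h\eta(x)/\om}\,R(x)^{-\kappa}\wrt\nu_\om(n)\wrt Z .
\end{equation}
By Lemma~\ref{l: balls}~(i), both $\sigma$ and $\log\Psi$ have bounded oscillation on the balls $B^1_1(z)$.

\smallskip
\emph{Step II: exceptional points are rare.} Set $\theta:=(1+\om)/2$, and let $T\ge2$ be a constant to be chosen. Call $x$ \emph{exceptional} if
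$$
d(x,x_j)\le\theta j\quad\hbox{for some integer $j$ with}\quad T\sigma(x)\le j\le R(x)/4 .
$$
Denote by $\mathscr E$ the set of exceptional points.

Fix $z$ in $X$, and suppose that a point $x$ of $B_1^1(z)$ is exceptional with integer $j$. Then $j\ge cT\sigma(z)$, the point $x_j$ lies in $B_{\theta j+2}(z)$, and $\theta j+2\le4j-2\le R(z)$. By Lemma~\ref{l: balls}~(iii), the set of such $x$ has measure at most
$$
\e^{-hj}\,|B_{\theta j+2}(z)|\le C\,j^{2\kappa}\,\e^{\sigma(z)-h(1-\theta/\om)j}.
$$
We sum over $j\ge cT\sigma(z)$. Since $\theta<\om$ and $\sigma\ge1$, we find that $|\mathscr E\cap B_1^1(z)|$ tends to $0$ as $T\to\infty$, uniformly in $z$ and $g$.

For $0<\varepsilon\le1$ set $\Psi_\varepsilon:=\e^{-\varepsilon R}\,\Psi$. This function is integrable, by \eqref{f: Psi} and \eqref{f: Z}. Fubini's theorem gives
$$
\int_{\mathscr E}\Psi_\varepsilon\wrt x\le C\int_X\Psi_\varepsilon(z)\,|\mathscr E\cap B^1_1(z)|\wrt z\le\frac12\int_X\Psi_\varepsilon\wrt x
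$$
if $T$ is large enough, independently of $\varepsilon$. We fix such a $T$. Absorbing the right hand side and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{f: absorb}
\int_X\Psi\wrt x\le2\int_{X\setminus\mathscr E}\Psi\wrt x .
\end{equation}

\smallskip
\emph{Step III: the remaining points form a thin layer in each flat.} Fix $n$ in $\ON$ and a positive integer $L$. Let $\mathscr G$ be the set of nonexceptional points of the flat $\{n\}\times\fa$ at which $\sigma+\eta\le L$. We regard $\mathscr G$ as a subset of $\fa$ by means of $Z$, and shall prove that
\begin{equation}\label{f: layer}
\int_{\mathscr G}R^{-\kappa}\wrt Z\le C\,L^l .
\end{equation}
The theorem follows from \eqref{f: Psi}, \eqref{f: absorb} and \eqref{f: layer}, because $\nu_\om$ is finite and $\sum_L\e^{-cL}L^l$ converges.

On $\mathscr G$ we have $|Z|\le d(o,x)\le r+L$. Let $C_1\ge20$ be a large constant. The points with $r\le C_1L$ lie in a ball of radius $(C_1+1)L$, and contribute at most $CL^l$. Denote by $\mathscr G'$ the set of the other points. On $\mathscr G'$ we have $|Y|^2\le2rL+L^2\le3Lr$.

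We \emph{claim} that, if $C_1$ is large enough, there are no two points $x=rH_0+Y$ and $x'=r'H_0+Y'$ in $\mathscr G'$ such that
\begin{equation}\label{f: pair}
u:=r'-r>C_1L\qquad\hbox{and}\qquad|Y'-Y|^2\le24Lu .
\end{equation}
Suppose that there are, and set $j:=\lfloor\min(r,u)/4\rfloor$. Then $C_1L/5\le j\le R(x)/4$, so that $j\ge T\sigma(x)$ if $C_1\ge5T$. Let $\gamma$ be a minimising unit speed geodesic of $g$ from $o$ to $x'$. Its length is between $r'$ and $r'+L$. For $i=0$ and $i=j$,
\begin{align*}
d_1(o,x_i)&\le r+i+L, & d_1(x_i,x')&\le\sqrt{(u-i)^2+24Lu}\le u-i+16L,\\
d_1(o,\gamma(r+i))&\le r+i, & d_1(\gamma(r+i),x')&\le u-i+L .
\end{align*}
Also $d_1(o,x')\ge r'=(r+i)+(u-i)$ and $\min(r+i,u-i)\le10j$. Lemma~\ref{l: CAT} therefore gives $d_1(x_i,\gamma(r+i))\le C\sqrt{Lj}$, with $C$ absolute. Hence
$$
d(x,x_j)\le j+2\om C\sqrt{Lj}\le\theta j
$$
if $C_1$ is large. So $x$ is exceptional, and this contradiction proves the claim.

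If two points of $\mathscr G'$ had $r'\ge2r$, then $|Y'-Y|^2\le12Lr'\le24Lu$ and $u\ge r$, so that \eqref{f: pair} would hold. Thus $r$ varies on $\mathscr G'$ in an interval $[r_0,2r_0]$, and $Y$ varies in a ball of $H_0^\perp$ of volume at most $C(Lr_0)^\kappa$. By the claim with $Y=Y'$, each line parallel to $H_0$ meets $\mathscr G'$ in a set of diameter at most $C_1L$. Since $R\ge r_0$ on $\mathscr G'$, this set contributes at most $CL^{\kappa+1}\le CL^l$. This proves \eqref{f: layer} and the theorem.
\end{proof}

\section{Borderline case in rank one}\label{s: two}

In this section $X$ has rank one and $g$ is a $2$-deformation.

\begin{theorem}\label{t: two}
The operator $\cM$ is bounded on $L^p(\mu)$ for every $p$ in $[2,\infty]$.
\end{theorem}

The measure \eqref{f: nu} is infinite when $p=2$, and this costs a factor $R$ in the estimate of the averages over balls of radius $R$. We shall recover it from the volume of the balls.

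Write points of $X$ as $(n,t)$, where $t$ is the depth. The explicit formula for the distance (see \cite[Section~2]{ADY}) provides a left invariant quasi-distance $\delta$ on $\ON$, a power of the Kor\'anyi distance, whose balls of radius $s$ have measure $Cs^h$, and such that
\begin{equation}\label{f: dist}
d_1\big((n,t),(n',t')\big)=t+t'-2\tau+O(1),\qquad\tau:=\min\big(t,t',-\log\delta(n,n')\big).
\end{equation}
Consider the path which rises from $x=(n,t)$ to depth $\tau$, crosses to $(n',\tau)$ and descends to $y=(n',t')$. It is a quasi-geodesic of $g_1$, and so is every minimising geodesic of $g$. In a Gromov hyperbolic space, quasi-geodesics with the same endpoints are at bounded Hausdorff distance \cite[Theorem~III.H.1.7]{BH}. Therefore
\begin{equation}\label{f: Morse}
d(x,y)=d(x,x_{-s})+d(x_{-s},y)+O(1)\qquad\hbox{for }0\le s\le t-\tau .
\end{equation}
In particular, $d$ is additive along the flow lines up to a bounded error.

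\begin{lemma}\label{l: S}
The operator $\displaystyle\cS f(x):=\sup_{r\ge1}\frac1{r\,\e^{\vr r}}\int_{B^1_r(x)}|f|\wrt y$ is bounded on $L^2(X)$.
\end{lemma}

\begin{proof}
Set $F(n,t):=\e^{\vr t}|f(n,t)|$, so that $\|f\|_2$ is the norm of $F$ in $L^2(\mathrm{d}n\wrt t)$. By \eqref{f: dist}, the points $(n',t')$ of $B_r^1(n,t)$ satisfy $|t'-t|<r$ and $\delta(n,n')\le C\e^{(r-t-t')/2}$. Let $M_1$ and $M_2$ be the HL operators of the doubling spaces $\ON$ and $\BR$. Then
$$
\int_{B^1_r(n,t)}|f|\wrt y\le C\,\e^{\vr(r-t)}\int_{t-r}^{t+r}M_1F(n,t')\wrt t'\le C\,r\,\e^{\vr(r-t)}\,M_2M_1F(n,t).
$$
The lemma follows, since $M_1$ and $M_2$ are bounded on $L^2$.
\end{proof}

M.~Christ's construction of dyadic cubes \cite{Ch} gives nested partitions $\cD_j$, $j\in\mathbb Z$, of $\ON$ (up to null sets) into cubes of diameter at most $C\e^{-j}$ and measure comparable to $\e^{-hj}$. A cube may be repeated in consecutive generations, and its copies are regarded as distinct. For $Q$ in $\cD_j$ choose a point $z_Q$ in $Q\times\{j\}$. The boxes $Q\times[j,j+1)$ partition $X$, have bounded diameter, and have measure comparable to $1$. We denote by $\cD_i(P)$ the set of descendants of $P$ which lie $i$ generations below $P$. Set
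$$
\Lambda(x,R):=\e^{-\vr R}\,|B_R(x)| .
$$
By Lemma~\ref{l: balls}, $\Lambda$ is bounded below for $R\geq1$, nondecreasing in $R$, and changes by a bounded factor when $x$ moves by a bounded distance.

\begin{lemma}\label{l: Carleson}
Fix a cube $P$. For each descendant $Q$ of $P$ set $\Gamma(Q):=\e^{-\vr\,d(z_P,z_Q)}$, and for $J$ a power of $2$ set
$$
\Sigma_J:=J\sum_{i=J}^{2J-1}\ \sum_{Q\in\cD_i(P)}\frac{\Gamma(Q)^2}{\Lambda(z_Q,32J)^2}.
$$
Then $\sum_J\Sigma_J\le C$, where $C$ does not depend on $P$.
\end{lemma}

\begin{proof}
After applying an element of $A$, we may assume that $P$ is in $\cD_0$. For $n$ in $P$ and $t\ge0$ set $D(n,t):=d(z_P,(n,t))$. By \eqref{f: Morse},
\begin{equation}\label{f: incr}
t'-t-C\le D(n,t')-D(n,t)\le2(t'-t)\qquad\hbox{for }0\le t\le t'.
\end{equation}
Define
$$
\varepsilon_i:=\sum_{Q\in\cD_i(P)}\Gamma(Q)^2\asymp\int_P\e^{-h(D(n,i)-i)}\wrt n .
$$
By \eqref{f: incr}, $\varepsilon_{i'}\le C\varepsilon_i\le C$ for $i'\ge i$. In particular $\Sigma_J\le CJ^2$, and it suffices to consider large $J$.

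\smallskip
\emph{Step I: $\Sigma_J\le C\varepsilon_{J/2}$.} Let $T(n)$ be the least $t\geq0$ such that $D(n,t)=8J$. Then $T(n)>2J$. Define a measure on $P$ by
$$
\mathrm{d}\beta(n):=\e^{hT(n)-8\vr J}\wrt n .
$$
For $Q$ in $\cD_i(P)$, with $i<2J$, set
$$
w(Q):=\beta(Q)\,\Gamma(Q)^{-2},\qquad W(Q):=\sum_{Q'}w(Q'),
$$
where $Q'$ runs over the chain of cubes from $P$ to $Q$, both included. By \eqref{f: incr}, $8J\le D(n,i)+2(T(n)-i)$. Hence $\beta(Q)\ge c\,\Gamma(Q)$, that is,
\begin{equation}\label{f: betaw}
\beta(Q)\,w(Q)\ge c .
\end{equation}

Next we bound $\Lambda(z_Q,32J)$ from below. For $n$ in $P$ let $Q_n$ be the last cube of the chain from $P$ to $Q$ which contains $n$. Passing through $z_{Q_n}$ and using \eqref{f: Morse}, we get
$$
d\big(z_Q,(n,T(n))\big)\le d(z_P,z_Q)+8J-2d(z_P,z_{Q_n})+C .
$$
Thus $B_{32J}(z_Q)$ contains $(n,t)$ whenever $T(n)\le t<T(n)+s(n)$, where
$$
2s(n):=24J-d(z_P,z_Q)+2d(z_P,z_{Q_n})-C\ge2 .
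$$
Integrating over these points gives
$$
\Lambda(z_Q,32J)\ge c\,\Gamma(Q)\int_P\Gamma(Q_n)^{-2}\wrt\beta(n).
$$
By \eqref{f: incr}, the sum of $\Gamma^{-2}$ over the chain from $P$ to $Q_n$ is at most $C\,\Gamma(Q_n)^{-2}$. Consequently
\begin{equation}\label{f: Lambda}
\Lambda(z_Q,32J)\ge c\,\Gamma(Q)\,W(Q).
\end{equation}

Let $w_i(n)$ and $W_i(n)$ be the values of $w$ and $W$ at the cube of $\cD_i(P)$ containing $n$. By \eqref{f: betaw} and \eqref{f: Lambda},
$$
\Sigma_J\le CJ\int_P\sum_{i=J}^{2J-1}\frac{w_i}{W_i^2}\wrt\beta .
$$
Since $w_i/W_i^2\le1/W_{i-1}-1/W_i$, the inner sum is at most $1/W_{J-1}$. By the inequality between the harmonic and the arithmetic mean, this is at most $4J^{-2}\sum_{i=J/2}^{J-1}1/w_i$. Finally $\int_Pw_i^{-1}\wrt\beta=\varepsilon_i$, and Step~I follows.

\smallskip
\emph{Step II: summation over the scales.} Call $J$ \emph{active} if $\Lambda(z_Q,32J)\le\e^{\vr J}$ for some $Q$ occurring in $\Sigma_J$. If $J$ is not active, then $\Sigma_J\le CJ^2\e^{-hJ}$, and these terms have bounded sum.

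Suppose that $J$ is active, and take $Q$ as in the definition. For each $Q'$ in $\cD_{8J}(P)$, the ball $B_{32J}(z_Q)$ contains $Q'\times[8J,8J+s)$, where
$$
2s:=32J-d(z_P,z_Q)-d(z_P,z_{Q'})-C\ge2 .
$$
Hence $\e^{\vr J}\ge c\,\Gamma(Q)\sum_{Q'}\Gamma(Q')$. Since $\Gamma(Q)\ge c\,\e^{-4\vr J}$ and $\Gamma(Q')\le\e^{-8\vr J}$, we obtain $\varepsilon_{8J}\le C\e^{-3\vr J}$.

Let $J_1<J_2<\cdots$ be the large active scales. Then $J_{k+4}/2\ge8J_k$, so that Step~I gives
$$
\sum_k\Sigma_{J_k}\le C\sum_k\varepsilon_{J_k/2}\le C+C\sum_k\e^{-3\vr J_k}\le C .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: two}]
It suffices to bound $\sup_RA_Rf$ in $L^2$. For $R$ below any fixed constant, $A_Rf\le C\cS f$, so let $R$ be a large integer. Split $B_R(x)$ into three parts: the points $y$ with $d_1(x,y)<3R/4$; the other points with $t(y)\ge t(x)+R/4$; and the rest. Write accordingly $A_R=A_R^1+A_R^2+A_R^3$.

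Since $|B_R(x)|\ge c\,\e^{\vr R}$, we have $A_R^1f\le CR\,\e^{-\vr R/4}\cS f\le C\cS f$.

By Schwarz's inequality,
$$
A_R^2f(x)^2\le C\,\e^{-5\vr R/4}\int_{B_R^1(x)}|f(y)|^2\,\e^{-\vr(t(x)-t(y))}\wrt y .
$$
Lemma~\ref{l: weights}~(ii) then gives $\|A_R^2f\|_2^2\le CR\,\e^{-\vr R/4}\|f\|_2^2$, which is summable in $R$.

If $y$ is in the third part, then \eqref{f: dist} shows that $t(x)-\tau\ge R/4-C$. Let $J$ be the power of $2$ such that $32J\le R<64J$, and let $i$ be an integer in $[J,2J)$. By \eqref{f: Morse}, the third part is contained in the $g_1$-ball with centre $x_{-i}$ and radius $R-d(x,x_{-i})+C$. Therefore
$$
A_R^3f(x)\le C\,J\,\frac{\e^{-\vr\,d(x,x_{-i})}}{\Lambda(x,32J)}\,\cS f(x_{-i}).
$$
If $x$ is in the box of $Q$, then $x_{-i}$ is in the box of the $i$th ancestor $P$ of $Q$. The function $\cS f$ is constant on each box up to a bounded factor. So we may replace $x$ and $x_{-i}$ on the right by $z_Q$ and $z_P$. We square, average over $i$, bound the supremum over $J$ by the sum, and integrate in $x$. By Lemmas~\ref{l: Carleson} and~\ref{l: S},
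$$
\int_X\sup_R\,(A_R^3f)^2\wrt x\le C\sum_P\cS f(z_P)^2\le C\,\|\cS f\|_2^2\le C\,\|f\|_2^2 .\qedhere
$$
\end{proof}

\section{Manifolds with pinched negative scalar curvature}\label{s: scalar}

In this section $m\ge3$ and $0<a<b$. We rescale $g_1$ so that $\Scal_{g_1}=-m(m-1)b^2$. For related results on hyperbolic space, see \cite{RRV}.

\begin{proposition}\label{p: factor}
Suppose that $X$ has dimension $m$, and that $g=\lambda^2g_1$ is complete and satisfies \eqref{f: pinch}. Then $1\le\lambda\le b/a$.
\end{proposition}

\begin{proof}
The function $u:=\lambda^{(m-2)/2}$ satisfies the Yamabe equation
\begin{equation}\label{f: Yamabe}
\Delta u=\frac{m(m-2)}4\,(k\lambda^2-b^2)\,u,\qquad k:=-\frac{\Scal_g}{m(m-1)}\in[a^2,b^2].
\end{equation}
The upper bound is obtained as in \cite[Proposition~3.3]{MPSV}, from the following a priori estimate (see \cite[Theorem~1.31]{PRS}). On a complete manifold with Ricci curvature bounded below, a positive solution of $\Delta u\ge\alpha u^\gamma-\beta u$, with $\alpha,\beta>0$ and $\gamma>1$, satisfies $u^{\gamma-1}\le\beta/\alpha$. Here $u^{\gamma-1}=\lambda^2$, so that $\lambda\le b/a$.

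It follows that the potential in \eqref{f: Yamabe} is bounded. By Harnack's inequality \cite[Theorem~8.20]{GT} and the homogeneity of $X$, we have $u(y)\le Cu(x)$ whenever $d_1(x,y)\le1$.

Suppose that $u_0:=u(y_0)<1$ at some point $y_0$. By \eqref{f: Yamabe} there is $c_1>0$ such that $\Delta u\le-c_1u$ on $\{u\le u_0\}$. We \emph{claim} that there is $\delta$ in $(0,1)$ with the following property: if $u(x)\le u_0$, then $u(y)\le(1-\delta)u(x)$ for some $y$ with $d_1(x,y)\le1$. If this fails for $\delta$ and $x$, then
$$
v:=u+\delta\,u(x)\,d_1(x,\cdot)^2
$$
exceeds $v(x)$ on the boundary of $B^1_1(x)$. So $v$ has a minimum at an interior point $y$, and $(1-\delta)u(x)<u(y)\le u(x)$. Then
$$
0\le\Delta v(y)\le\big(-c_1(1-\delta)+C\delta\big)\,u(x),
$$
which is impossible for small $\delta$. This proves the claim.

By iteration we find points $y_i$ with $d_1(y_i,y_{i+1})\le1$ and $u(y_i)\le(1-\delta)^i$. Harnack's inequality gives $d(y_i,y_{i+1})\le C(1-\delta)^{2i/(m-2)}$. Since $g$ is complete, the points $y_i$ converge, and $u$ vanishes at the limit. This is absurd, so $\lambda\ge1$.
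\end{proof}

A \emph{model manifold} is $\BR^m$ with a complete metric of the form $\mathrm{d}r^2+j(r)^2g_{\mathbb S^{m-1}}$.

\begin{theorem}\label{t: scalar}
Suppose that $(M,g)$ is a complete $m$-dimensional manifold satisfying \eqref{f: pinch}. Then $\cM$ is bounded on $L^p(M)$ for every $p$ in $[b/a,\infty]$ in each of the following cases:
\begin{enumerate}
\item[(i)] $b<2a$, and $M$ is conformal to a symmetric space of the noncompact type;
\item[(ii)] $b\le2a$, and $M$ is conformal to such a space of rank one;
\item[(iii)] $b\le2a$, and $M$ is a model manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Proposition~\ref{p: factor} and Theorems~\ref{t: main} and~\ref{t: two}. The first part of the proof of \cite[Theorem~4.1]{MPSV} shows that a model manifold with $m\ge3$ and $\Scal_g\le-m(m-1)a^2$ is conformal to the Euclidean unit ball, hence to hyperbolic space. Thus (iii) is a special case of (ii).
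\end{proof}

\section{Counterexamples of Str\"omberg type}\label{s: counter}

Let $X$ have arbitrary rank, and let $\om>1$ and $t_0\ge1$. Take a smooth function $\psi:\BR\to[1,\om]$ equal to $1$ on $(-\infty,0]$ and to $\om$ on $[t_0,\infty)$, and consider the $\om$-deformation
\begin{equation}\label{f: example}
g:=\psi(t)^2\,g_1 .
\end{equation}
This is a version of Str\"omberg's example. Parts (i) and (ii) of the next theorem extend \cite[Theorem~7.1]{MPSV} from the hyperbolic plane to all $X$. Constants may now depend on $\psi$.

\begin{theorem}\label{t: counter}
For the metric \eqref{f: example} the following hold:
\begin{enumerate}
\item[(i)] if $\om<2$, then $\cM$ is not of weak type $(p,p)$ for any $p<\om$;
\item[(ii)] if $\om>2$, then $\cM$ is not of weak type $(p,p)$ for any $p<\infty$;
\item[(iii)] if $\om=2$ and $l\ge2$, then $\cM$ is not of weak type $(2,2)$.
\end{enumerate}
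\end{theorem}

\begin{proof}
For large $r$ and $s\ge0$ set $D_r:=B_1^1(o_{-r})$ and $F_{r,s}:=\{y_{r+s}:y\in D_r\}$. Then $|F_{r,s}|\asymp\e^{h(r+s)}$. Each point of $F_{r,s}$ has depth within $1$ of $s$, and is at $g$-distance at most $r+\om s+C$ from $o_{-r}$.

\smallskip
We start with (i). If $|t(x)|\le1$, then $d(x,y)\ge d_1(x,y)+(\om-1)t(y)-C$ for all $y$, because $|\nabla t|=1$. Hence
$$
|B_R(x)|\le C\,\e^{hR/\om}\int_{B^1_R(x)}\e^{-hd_1(x,y)/\om}\,\e^{-ht(y)/\om'}\wrt y\le C\,R^{\kappa+1}\e^{hR/\om},
$$
by Lemma~\ref{l: weights}~(i), applied to each unit shell. So $\cM\One_{D_r}\ge c\,r^{-\kappa-1}\e^{-hr/\om}$ on $F_{r,0}$, a set of measure comparable to $\e^{hr}$. This rules out the weak type $(p,p)$ for $p<\om$.

\smallskip
Now suppose that $\om\ge2$ and $t(x)\ge0$. Let $B_R^*(x)$ be the set of $y$ in $B_R(x)$ with $d(x,y)<\om d_1(x,y)$. Clearly
\begin{equation}\label{f: split}
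|B_R(x)|\le C\,V(R/\om)+|B_R^*(x)| .
\end{equation}
A minimising geodesic from $x$ to a point $y$ of $B_R^*(x)$ must enter $\{t<t_0\}$. Therefore
$$
d(x,y)\ge d_1(x,y)+(\om-1)\big(t(x)+t(y)_+\big)-C\ge d_1(x,y)+\om\,t(x)+\big(t(y)-t(x)\big)-C .
$$
By Lemma~\ref{l: weights}~(ii),
\begin{equation}\label{f: star}
\int_{B_R^*(x)}\e^{-\vr\,d(x,y)}\wrt y\le C\,R^{\kappa+q+1}\,\e^{-\vr\om t(x)} .
\end{equation}

To prove (ii), take $s:=(1-2/\om)\,r$ and $R:=2r+\om s+C$. For $x$ in $F_{r,s}$ the ball $B_R(x)$ contains $F_{r,0}$, and \eqref{f: split} and \eqref{f: star} give $|B_R(x)|\le C\,r^{\kappa+q+1}\e^{hr}$. So $\cM\One_{F_{r,0}}\ge c\,r^{-\kappa-q-1}$ on $F_{r,s}$. Since $|F_{r,s}|/|F_{r,0}|=\e^{hs}$ grows exponentially with $r$, (ii) follows.

\smallskip
Finally we prove (iii). Let $k$ be large, and define $s$ by $\e^{hs}=k^q$. Suppose that $s\le t(x)\le s+1$. By \eqref{f: star},
$$
\int_k^{2k}\e^{-\vr R}\,|B_R^*(x)|\wrt R\le\frac1\vr\int_{B^*_{2k}(x)}\e^{-\vr\,d(x,y)}\wrt y\le C\,k^{\kappa+1}.
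$$
In view of \eqref{f: split}, there is $R$ in $[k,2k]$ such that $|B_R(x)|\le C\,k^\kappa\e^{\vr R}$. Let $\bar x$ be the point of depth $0$ on the flow line of $x$. The horoball $\{t\le0\}$ is convex for $g_1$, and $g=g_1$ on it. Hence $B_R(x)$ contains
$$
E_x:=B^1_{R-2s-2}(\bar x)\cap\{t\le0\},
$$
and Lemma~\ref{l: weights}~(ii) gives
\begin{equation}\label{f: Ex}
\int_{E_x}\e^{-\vr t(y)}\wrt y\ge c\,k^{\kappa+q}\,\e^{\vr R-hs}\ge c\,|B_R(x)| .
\end{equation}

The group $S_0:=\ON\exp(H_0^\perp)$ is solvable and unimodular. We identify $X$ with $S_0\times\BR$ by $(\zeta,t)\mapsto\zeta\exp(tH_0)\cdot o$, so that $\mathrm{d}x=\e^{ht}\wrt\zeta\wrt t$. Take a compact set $U\subset S_0$ with $B^1_{2k}(o)\subset U\times[-2k,2k]$. By amenability \cite{EG}, there is a compact set $\Omega\subset S_0$ of positive Haar measure with $|\Omega U|\le2|\Omega|$. Let $f$ be equal to $\e^{-\vr t}$ on $\Omega U\times[-2k,0]$ and to $0$ elsewhere. Then $\|f\|_2^2\le4k\,|\Omega|$. By \eqref{f: Ex}, $\cM f\ge c$ on $\Omega\times[s,s+1]$, which has measure at least $k^q|\Omega|$. Since $q\ge l\ge2$, letting $k\to\infty$ proves (iii).
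\end{proof}

The last result shows that Theorem~\ref{t: scalar} is sharp.

\begin{theorem}\label{t: scalar counter}
Suppose that $m\ge3$, $0<a<b$ and $1\le p<\infty$, and that either $p<b/a$ or $b>2a$. On every $X$ of dimension $m$ there is a complete metric conformal to $g_1$ which satisfies \eqref{f: pinch}, and for which $\cM$ is not of weak type $(p,p)$. If $X$ is real hyperbolic space, then this metric may be chosen to be that of a model manifold.
\end{theorem}

\begin{proof}
Normalise $g_1$ as in Section~\ref{s: scalar}. Choose $\om<b/a$ such that $\om>2$ if $b>2a$, and $\om>p$ otherwise. Choose $\beta>1$ such that $\beta\om<b/a$. The scalar curvature of $\lambda^2g_1$ is
$$
\lambda^{-2}\big(\Scal_{g_1}-2(m-1)\Delta\log\lambda-(m-1)(m-2)|\nabla\log\lambda|^2\big).
$$
Recall that $|\nabla t|=1$ and $\Delta t=h$. If $t_0$ is large, we may take $\psi$ with $\psi'$ and $\psi''$ so small that $\lambda=\beta\psi(t)$ gives \eqref{f: pinch}. The constant factor $\beta$ does not affect $\cM$, so Theorem~\ref{t: counter} proves the first assertion.

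Suppose now that $X$ is real hyperbolic. Let $\psi^*:[0,\infty)\to[1,\om]$ be equal to $1$ on $[0,1]$, and then alternately rise along a translate of $\psi$ and fall along its mirror image, with longer and longer constant stretches in between. There are $r_k\to\infty$ such that $\psi^*(r_k+\cdot)\to\psi$ locally uniformly. Set $g^*:=\psi^*(d_1(o,\cdot))^2g_1$. This is the metric of a model manifold. Since $\Delta d_1(o,\cdot)$ is bounded off $B^1_1(o)$, the metric $\beta^2g^*$ satisfies \eqref{f: pinch} if $\psi'$ and $\psi''$ are small enough.

Let $g_k^*$ be the pull-back of $g^*$ by the isometry $\exp(r_kH_0)$, and $\cM_k$ its maximal operator. Since $d_1(o_{-r_k},x)-r_k\to t(x)$ locally uniformly, $g_k^*$ converges locally uniformly to the metric \eqref{f: example}, and so do the associated distances. Geodesic spheres are null sets. So the averages over each ball converge, and $\cM f\le\liminf_k\cM_kf$. If the maximal operator of $g^*$ were of weak type $(p,p)$, then by Fatou's lemma so would be that of \eqref{f: example}. This contradicts Theorem~\ref{t: counter}.
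\end{proof}

\begin{thebibliography}{MPSV}

\bibitem[An]{An} J.-Ph.~Anker, La forme exacte de l'estimation fondamentale de Harish-Chandra, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{305} (1987), 371--374.

\bibitem[ADY]{ADY} J.-Ph.~Anker, E.~Damek and C.~Yacoub, Spherical analysis on harmonic $AN$ groups, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{23} (1996), 643--679.

\bibitem[BH]{BH} M.R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CMS]{CMS} N.~Chalmoukis, S.~Meda and F.~Santagati, Spider's webs and sharp $L^p$ bounds for the Hardy--Littlewood maximal operator on Gromov hyperbolic spaces, arXiv:2502.14640.

\bibitem[Ch]{Ch} M.~Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} \textbf{60/61} (1990), 601--628.

\bibitem[EG]{EG} W.R.~Emerson and F.P.~Greenleaf, Covering properties and F\o lner conditions for locally compact groups, \emph{Math. Z.} \textbf{102} (1967), 370--384.

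\bibitem[GT]{GT} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

\bibitem[He]{He} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Hz]{Hz} C.~Herz, Sur le ph\'enom\`ene de Kunze--Stein, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{271} (1970), 491--493.

\bibitem[I]{I} A.D.~Ionescu, An endpoint estimate for the Kunze--Stein phenomenon and related maximal operators, \emph{Ann. of Math.} \textbf{152} (2000), 259--275.

\bibitem[LMSV]{LMSV} M.~Levi, S.~Meda, F.~Santagati and M.~Vallarino, Hardy--Littlewood maximal operators on trees with bounded geometry, \emph{Trans. Amer. Math. Soc.} \textbf{378} (2025), 3951--3979.

\bibitem[MPSV]{MPSV} S.~Meda, S.~Pigola, A.G.~Setti and G.~Veronelli, Hardy--Littlewood maximal operators on certain manifolds with bounded geometry, arXiv:2502.13109.

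\bibitem[PRS]{PRS} S.~Pigola, M.~Rigoli and A.G.~Setti, Maximum principles on Riemannian manifolds and applications, \emph{Mem. Amer. Math. Soc.} \textbf{174} (2005), no.~822.

\bibitem[RRV]{RRV} A.~Ratto, M.~Rigoli and L.~V\'eron, Scalar curvature and conformal deformation of hyperbolic space, \emph{J. Funct. Anal.} \textbf{121} (1994), 15--77.

\bibitem[Str]{Str} J.-O.~Str\"omberg, Weak type $L^1$ estimates for maximal functions on non-compact symmetric spaces, \emph{Ann. of Math.} \textbf{114} (1981), 115--126.

\end{thebibliography}

\end{document}
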